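\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf On Cloaking Due to Anomalous Localized Resonance
by Homogeneous Spherical Shells in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Concentric balls made of constant isotropic materials do not exhibit cloaking
due to anomalous localized resonance (CALR). We prove that CALR does occur in
this geometry, for constant materials independent of the loss, if the shell is
anisotropic. For the standard shell of permittivity $-1$, a magneto-optic term
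of strength $\gamma$ produces CALR exactly when $1/\gamma$ is a nonzero integer.
The term can thus be arbitrarily weak. The critical radius is the planar one,
and passive polarizable dipoles inside it and off the axis become invisible.
For general permittivities of this magneto-optic form we give a necessary and
sufficient condition for CALR. A second construction places the reciprocal
crystal $\operatorname{diag}(-1,-1,-2)$, or a cold magnetized plasma, around any
small conducting core of revolution. Its critical surface is a horn torus.
\end{abstract}

\section{Introduction}

We study cloaking due to anomalous localized resonance (CALR) for the
quasi-static equation in three dimensions; the subject is surveyed in
\cite{MM}. A device consists of a core $\Sigma\Subset\Omega\subset\R^3$ and a
shell $D=\Omega\setminus\overline\Sigma$. Given a loss parameter $0<\eta<1$,
its permittivity is
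\begin{equation}\label{eq:struc}
\epsilon_\eta(x)=\begin{cases}
\epsilon_c, & x\in\Sigma,\\
\beps_s+i\eta I, & x\in D,\\
1, & x\in\R^3\setminus\overline\Omega,
\end{cases}
\end{equation}
where $\epsilon_c>0$ is a constant and $\beps_s$ is a constant Hermitian
matrix. A source is a complex distribution $f$ with compact support outside
$\overline\Omega$. The potential $u_\eta$ solves
\begin{equation}\label{eq:main}
\nabla\cdot(\epsilon_\eta\nabla u_\eta)=f\quad\text{in }\R^3,\qquad
u_\eta(x)=O(|x|^{-1})\quad\text{as }|x|\to\infty .
\end{equation}
This problem is uniquely solvable, because its sesquilinear form becomes
coercive when multiplied by $e^{-i\vartheta}$ with $\vartheta$ slightly less
than $\pi/2$. The dissipated power is
\begin{equation}\label{eq:energy}
E_\eta=E_\eta(f)=\frac\eta2\int_D|\nabla u_\eta|^2\,dx .
\end{equation}
We say that CALR occurs for $f$ if, for some $a>0$,
\begin{equation}\label{eq:calr}
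E_\eta\to+\infty\quad\text{and}\quad
\sup_{|x|\ge a}|u_\eta(x)|\big/\sqrt{E_\eta}\to0\qquad\text{as }\eta\to+0 .
\end{equation}
A source normalized to deliver unit power then cannot be seen from outside
$B_a$, the ball of radius $a$ about the origin. If \eqref{eq:calr} holds along
some sequence of values of $\eta$, one speaks of weak CALR.

Nicorovici, McPhedran and Milton \cite{NMM} discovered the resonance, and Milton
and Nicorovici \cite{MN} showed that it hides polarizable dipoles. For a planar
annulus with radii $r_i<r_e$, $\epsilon_c=1$ and $\beps_s=-I$, Ammari et al.\
\cite{Ack13} and Kohn et al.\ \cite{KLSW} proved that resonant and non-resonant
sources are separated by the critical radius
\begin{equation}\label{eq:critical}
r_*=\sqrt{r_e^3/r_i}.
\end{equation}
In three dimensions, concentric balls with constant scalar permittivities do not
give CALR \cite{Ack14}. Related negative results for strictly convex interfaces
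are in \cite{KLO,AKMN}. The positive results known to us use an unbounded slab
\cite{MN}, or permittivities that vary in space, as in the folded geometry of
\cite{Acm13} and the doubly complementary media of \cite{Ng}, or permittivities
that vary with the loss. The last approach is that of Li, Li and Liu \cite{LLL}.
They keep the spherical shell and take $\beps_s=-(1+1/k)I$ with $k$ of order
$\log(1/\eta)$, and they show that the effect disappears when $k$ is fixed. This
leaves the question whether one fixed, homogeneous spherical shell can cloak.

We answer this question affirmatively. Our first shell obeys the usual
first-order law for an isotropic medium in a static magnetic field
\cite[\S101]{LL},
\begin{equation}\label{eq:gyro}
\beps_s\,\xi=\epsilon_s\,\xi+i\gamma\,\xi\times e_3,\qquad
\epsilon_s<0,\quad\gamma\in\R .
\end{equation}
Let $\epsilon_c=1$, $\epsilon_s=-1$ and $\gamma=1/m_0$, where $m_0$ is any
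positive integer. Then every dipole in $r_e<|x|<r_*$ off the $x_3$-axis is
cloaked, and no source outside $r_*$ resonates. The reason is simple. In $\R^3$
the Kelvin transform of $u$ has normal derivative $-\partial_ru-u$ on the unit
sphere, whereas in the plane it has $-\partial_ru$. The magneto-optic term
cancels the extra $u$ for all fields with azimuthal dependence
$e^{im_0\varphi}$, and it does so on both interfaces. We go on to find all
$(\epsilon_c,\epsilon_s,\gamma)$ for which CALR occurs. The criterion is that a
certain line should contain infinitely many lattice points. Finally, we show that
non-reciprocity is not needed, since the real tensor
$\operatorname{diag}(-1,-1,-2)$ also gives CALR.

The individual modes of anisotropic spheres are classical. The relation in
Proposition~\ref{prop:modes} is a form of Walker's equation for magnetostatic
modes \cite{Wa}, and dielectric spheres are treated in \cite{FW,Pe,FS}. Sum
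rules and degeneracies for their modes are discussed in \cite{FS}. What we use
is that infinitely many modes can resonate for a single material. To our
knowledge this has not been connected with cloaking before.

Section~\ref{sec:2} treats the shell \eqref{eq:gyro} by separation of variables,
in the manner of \cite{Ack13,LLL}. Section~\ref{sec:3} treats uniaxial shells
with a general core of revolution. There we compare with lossless solutions and
test against perfect plasmon waves, two ideas taken from \cite{KLSW}. The
constants implied by $\lesssim$, $\gtrsim$ and $\approx$ never depend on $\eta$
or on mode indices. We write $x'=(x_1,x_2)$.

\section{CALR for concentric balls with a gyrotropic shell}\label{sec:2}

In this section $\Omega=B_{r_e}$, $\Sigma=B_{r_i}$, and $\beps_s$ is given by
\eqref{eq:gyro}. After scaling, $r_e=1$ and $r_i=\rho\in(0,1)$, so that
$r_*=\rho^{-1/2}$. We use spherical coordinates $(r,\vartheta,\varphi)$ and the
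orthonormal spherical harmonics $Y_n^m$, $|m|\le n$. Recall that $Y_n^m$ is a
multiple of
$\sin^{|m|}\vartheta\,C_{n-|m|}^{|m|+1/2}(\cos\vartheta)e^{im\varphi}$, where
$C_k^\lambda$ is the Gegenbauer polynomial. Near $\overline{B_1}$, the Newtonian
potential $F$ of $f$ is
\begin{equation}\label{eq:beta}
F=\sum_{n,m}\beta_n^m r^nY_n^m,\qquad
\beta_n^m=-\frac1{2n+1}\big\langle f,\,|y|^{-n-1}\overline{Y_n^m}\big\rangle .
\end{equation}
If $f$ is supported in $|x|>q$, then $|\beta_n^m|\lesssim q^{-n}$. This always
holds for some $q>1$.

Put $s=\epsilon_s+i\eta$. Since $\nabla\cdot(\nabla u\times e_3)=0$, the
potential is harmonic in the shell, where
\[
x\cdot\epsilon_\eta\nabla u=s\,r\partial_ru+i\gamma\,\partial_\varphi u .
\]
The modes $(n,m)$ therefore decouple. The mode $n=0$ is constant in $B_1$ and
neither scatters nor dissipates. For $n\ge1$ we drop the indices and set
\begin{equation}\label{eq:L}
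\begin{gathered}
N=2n+1,\qquad \tau=\rho^N,\qquad \sigma=Ns,\\
L_e=(s+1)n-\gamma m+1,\qquad L_i=(s+\epsilon_c)n+\gamma m+s,\\
W=L_eL_i-\tau(\sigma-L_e)(\sigma-L_i).
\end{gathered}
\end{equation}
The values of $L_e,L_i,\sigma,W$ at $\eta=0$ are denoted by
$\ell_e,\ell_i,\sigma_0,W_0$. Note that
\begin{equation}\label{eq:sum}
\sigma_0-\ell_e-\ell_i=-(1+\epsilon_c)n-1 .
\end{equation}

\begin{prop}\label{prop:sep}
The $(n,m)$ component of $u_\eta$ is $(b+c)r^nY_n^m$ in the core and
$(br^n+\tau c\,r^{-n-1})Y_n^m$ in the shell. That of $u_\eta-F$ in $|x|>1$ is
$d\,r^{-n-1}Y_n^m$. With $v=b+\tau c=\beta+d$ one has
\begin{gather}
(\sigma-L_i)b=L_ic,\qquad N\beta=L_ev-\sigma\tau c,\label{eq:trans}\\
b=N\beta L_i/W,\qquad c=N\beta(\sigma-L_i)/W.\label{eq:bc}
\end{gather}
Moreover $W\ne0$, $|W|\ge|W_0|$, and $E_\eta=\sum E_n^m$, where
\begin{equation}\label{eq:Enm}
E_n^m=\frac\eta2(1-\tau)\big(n|b|^2+(n+1)\tau|c|^2\big)
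=\frac N2\im(\beta\bar v).
\end{equation}
\end{prop}

\begin{proof}
The stated form makes the potential continuous. Continuity of the flux at
$r=\rho$ and $r=1$ reads
\begin{gather*}
s\big(nb-(n+1)c\big)-\gamma m(b+c)=\epsilon_cn(b+c),\\
s(nv-N\tau c)-\gamma mv=N\beta-(n+1)v .
\end{gather*}
This is \eqref{eq:trans}, a system for $(b,c)$ with determinant $W$. The
gradients of $r^nY_n^m$ and $r^{-n-1}Y_n^m$ are orthogonal on each sphere, which
gives the first expression in \eqref{eq:Enm}. The second is the imaginary part
of Green's identity in $B_1$, whose boundary term is $(N\beta-(n+1)v)\bar v$.

Identity \eqref{eq:Enm} holds for every solution of \eqref{eq:trans}, with
$\eta$ of either sign. For $\beta=0$ and $s\notin\R$ it forces $b=c=0$. Thus
$W$, a quadratic polynomial in $s$ with leading coefficient $(1-\tau)n(n+1)$,
has only real zeros. It follows that $W\neq0$ and $|W|\ge|W_0|$, and
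\eqref{eq:bc} solves the system.
\end{proof}

\subsection{Critical radius and sensitivity}

We begin with the standard scalar parameters. A reflection in a plane through
the axis changes the sign of $\gamma$, so we may take $\gamma\ge0$.

\begin{theorem}\label{thm:radius}
Let $\epsilon_c=1$, $\epsilon_s=-1$ and $\gamma\ge0$, and let $f$ be any source.
\begin{itemize}
\item[(i)] One has $|d_n^m|\lesssim\rho^{-n}|\beta_n^m|$. In particular,
$u_\eta-F$ is bounded on $|x|\ge1/\rho$, uniformly in $\eta$.
\item[(ii)] If $\gamma$ is not the reciprocal of an integer, then
$E_\eta=O(\eta)$.
\item[(iii)] If $\gamma=1/m_0$ with $m_0\in\mathbb N$, then
\begin{equation}\label{eq:S}
S_\eta\lesssim E_\eta\lesssim S_\eta+\eta,\qquad
S_\eta=\sum_{n\ge m_0}\frac{\eta\,n\,|\beta_n^{m_0}|^2}{\eta^2+\rho^{2n}},
\end{equation}
and the first constant is independent of $f$. Weak CALR occurs if and only if
$\sup_n n|\beta_n^{m_0}|^2r_*^{2n}=\infty$. If $f$ is supported in $|x|>r_*$,
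then $E_\eta\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\ell=1-\gamma m$ and $M=\ell^2+n^2(\eta^2+\tau)$. Here $L_e=\ell+i\eta n$
and $L_i=-\ell+i\eta(n+1)$. Expanding, we find
\begin{align*}
-W&=(1-\tau)\big(\ell^2+\eta^2n(n+1)-i\eta\ell\big)+\tau N^2(1-i\eta),\\
|L_i|^2+\tau|\sigma-L_i|^2
&=\ell^2+\eta^2(n+1)^2+\tau\big((N-\ell)^2+\eta^2n^2\big).
\end{align*}
The real part of the first line is $\approx M$ and its imaginary part is $O(M)$.
The second line is $\approx M$. By \eqref{eq:bc} and \eqref{eq:Enm},
\[
|b|^2+\tau|c|^2\approx\frac{n^2|\beta|^2}{M},\qquad
E_n^m\approx\frac{\eta\,n^3|\beta|^2}{\ell^2+n^2(\eta^2+\tau)} .
\]
Since $M\ge n^2\tau$ and $d=b+\tau c-\beta$, we obtain (i).

The nonzero values of $|1-\gamma m|$, $m\in\Z$, are bounded away from $0$. So the
modes with $\ell\ne0$ contribute $O(\eta)$ to $E_\eta$. This proves (ii) and
\eqref{eq:S}. The terms of $S_\eta$ are
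\[
n|\beta_n^{m_0}|^2r_*^{2n}\cdot\frac{\eta\rho^n}{\eta^2+\rho^{2n}} .
\]
The last factor equals $1/2$ at $\eta=\rho^n$, and its sum over $n$ is bounded
uniformly in $\eta$. Together with (i), this gives the criterion for weak CALR.
If $f$ is supported in $|x|>r_*$, then
$\sum n|\beta_n^{m_0}|^2r_*^{2n}<\infty$, and $S_\eta\to0$ by dominated
convergence.
\end{proof}

\subsection{CALR for dipoles and polarizable particles}

In this subsection $\epsilon_c=1$, $\epsilon_s=-1$ and $\gamma=1/m_0$. Fix points
$z_1,\dots,z_J$ with $1<|z_j|<r_*$. Assume that none lies on the $x_3$-axis and
that no two are related by a rotation about it. For
$p=(p_1,\dots,p_J)\in(\mathbb C^3)^J$ put
\[
f_p=\sum_{j}p_j\cdot\nabla\delta_{z_j},\qquad R=\max_j|z_j|,\qquad
\theta=1-\frac{2\log R}{\log(1/\rho)}\in(0,1).
\]
To pass from weak CALR to CALR we must exclude long gaps in the coefficients of
$f_p$.

\begin{lemma}\label{lem:gap}
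There is $K$ such that, for all $p$ and all large $n$, the coefficients of $f_p$
satisfy $\max_{|k-n|\le K}|\beta_k^{m_0}|\ge n^{-K}R^{-n}|p|$.
\end{lemma}

\begin{proof}
Write $m=m_0$ and
\[
G(t)=\big\langle f_p,\ (y_1-iy_2)^m\,(|y|^2-2ty_3+t^2)^{-m-1/2}\big\rangle
=\sum_{k\ge0}G_kt^k .
\]
The generating function of $C_k^{m+1/2}$ and \eqref{eq:beta} give
$|G_k|\approx(k+1)^{m+1/2}|\beta_{m+k}^m|$.

Put $\Theta_j(t)=(t-\zeta_j)(t-\bar\zeta_j)$, where
$\zeta_j=z_j\cdot e_3+i|z_j'|$. The $\zeta_j$ are distinct points of the open
upper half-plane, and $|\zeta_j|=|z_j|$. Differentiation gives
$G=\sum_jQ_j\Theta_j^{-m-3/2}$, where
\[
Q_j(t)=(\bar e\cdot z_j)^{m-1}\Big[(2m+1)(\bar e\cdot z_j)\,p_j\cdot(z_j-te_3)
-m(\bar e\cdot p_j)\Theta_j(t)\Big],\qquad \bar e=(1,-i,0),
\]
and the dot product is bilinear. Suppose that $Q_j=0$. Its three coefficients
give $\bar e\cdot p_j=0$, $p_j\cdot e_3=0$ and $p_j\cdot z_j=0$. Then $p_j$ is a
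multiple of $\bar e$, and $p_j=0$ because $\bar e\cdot z_j\neq0$. Hence
$G=\sum_\nu a_\nu g_\nu$ with $|a|\approx|p|$, where $g_1,\dots,g_{3J}$ are the
functions $t^k\Theta_j^{-m-3/2}$, $k=0,1,2$.

The $g_\nu$ are linearly independent, since different $j$ give different branch
points. Each has a rational logarithmic derivative. Take their Wronskian,
replace $g_\nu$ in it by $G$, divide by $\prod_{\mu\ne\nu}g_\mu$, and clear
denominators. This yields a differential operator $\mathcal D_\nu$ with
polynomial coefficients, independent of $p$, such that
\[
\mathcal D_\nu G=a_\nu H,\qquad H=\pi\,\Theta_j^{-m-3/2}.
\]
Here $\pi$ is a nonzero polynomial and $j$ is the index belonging to $g_\nu$.

The only finite singularities of $H$ are $\zeta_j$ and $\bar\zeta_j$, and both
exponents are half-integers. By Darboux's theorem \cite[Theorem~8.4]{Sz}, the
Taylor coefficients of $H$ satisfy
\[
H_n=A_+n^{\lambda_+}\zeta_j^{-n}+A_-n^{\lambda_-}\bar\zeta_j^{\,-n}
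+o\big(n^\lambda|z_j|^{-n}\big),\qquad A_\pm\ne0,\quad\lambda=\max\lambda_\pm .
\]
As $\zeta_j\ne\bar\zeta_j$, we get $|H_n|+|H_{n+1}|\gtrsim n^\lambda R^{-n}$ for
large $n$. On the other hand, $a_\nu H_n$ is a combination of the $G_k$ with
$|k-n|$ bounded, whose coefficients grow at most polynomially in $n$. This bounds
every $|a_\nu|$ and proves the lemma.
\end{proof}

\begin{theorem}\label{thm:dipole}
CALR occurs for $f_p$ whenever $p\ne0$. More precisely, there is $C$ such that,
for all $p$ and all small $\eta$,
\begin{equation}\label{eq:coercive}
E_\eta(f_p)\ge\eta^{-\theta}|\log\eta|^{-C}|p|^2 .
\end{equation}
For a single dipole, $E_\eta=\eta^{-\theta+o(1)}$.
\end{theorem}

\begin{proof}
Choose $n$ with $\rho^n\le\eta<\rho^{n-1}$, so that
$R^{-2n}\approx\eta^{1-\theta}$. Keep only the terms of $S_\eta$ with index within
$K$ of $n$. Lemma~\ref{lem:gap} gives \eqref{eq:coercive}, and
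Theorem~\ref{thm:radius}(i) gives \eqref{eq:calr}.

For a single dipole, $|\beta_k^{m_0}|\lesssim k^CR^{-k}$. The terms of $S_\eta$
are then $O(\eta k^{2C+1}(\rho R)^{-2k})$ for $k\le n$ and
$O(\eta^{-1}k^{2C+1}R^{-2k})$ for $k>n$. Since $1<R<1/\rho$, their sum is
$O(\eta^{-\theta}n^{2C+1})$.
\end{proof}

Because \eqref{eq:coercive} is uniform in $p$, the shell also hides passive
objects, by the mechanism described in \cite{MN}. No normalization is needed in
this case. Place a particle with an invertible polarizability matrix
$\mathsf M_j$ at each $z_j$, and probe with a source $f_0$ supported in
$|x|>1/\rho$. The potential $u_\eta$ solves \eqref{eq:main} with $f=f_0+f_p$, and
the induced moments satisfy
\begin{equation}\label{eq:pol}
p_j=-\mathsf M_j\nabla(u_\eta-F_j)(z_j),\qquad j=1,\dots,J,
\end{equation}
where $F_j$ is the Newtonian potential of $p_j\cdot\nabla\delta_{z_j}$. Let
$u_\eta^0$ be the potential when the particles are absent.

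\begin{theorem}\label{thm:passive}
For small $\eta$ the system \eqref{eq:pol} has a unique solution, and
\[
|p|+\sup_{|x|\ge1/\rho}|u_\eta(x)-u_\eta^0(x)|\le\eta^{\theta-o(1)}.
\]
\end{theorem}

\begin{proof}
Let $w=u_\eta-u_\eta^0-\sum_jF_j$ be the field scattered by the device from
$f_p$. By \eqref{eq:beta} and \eqref{eq:Enm},
\[
-\im\sum_j\bar p_j\cdot\nabla w(z_j)=\im\langle\bar f_p,w\rangle
=-\sum_{n,m}N\im(\bar\beta d)=2E_\eta(f_p).
\]
Equation \eqref{eq:pol} says that
\[
-\nabla w(z_j)=\mathsf M_j^{-1}p_j+\nabla u_\eta^0(z_j)
+\sum_{k\ne j}\nabla F_k(z_j).
\]
The values $\nabla u_\eta^0(z_j)$ are bounded uniformly in $\eta$, by
Theorem~\ref{thm:radius}(i) and the location of $f_0$. Hence
$E_\eta(f_p)\lesssim|p|^2+|p|$, and \eqref{eq:coercive} bounds $|p|$. For $f_0=0$
the term $|p|$ is absent and we get $p=0$. The square linear system
\eqref{eq:pol} is therefore uniquely solvable. Finally, $u_\eta-u_\eta^0$ is the
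potential of $f_p$, which is $O(|p|)$ on $|x|\ge1/\rho$ by
Theorem~\ref{thm:radius}(i).
\end{proof}

\begin{remark}
The assumptions on the $z_j$ cannot simply be dropped. A dipole on the axis has
$\beta_n^{m_0}=0$ for all $n$ if $m_0\ge2$. So does a suitably phased pair of
dipoles on one circle about the axis. Note also that
Theorem~\ref{thm:passive} hides the particles and not the device, which scatters
the modes with $m\ne m_0$.
\end{remark}

\subsection{Characterization of the cloaking materials}

We now let all three material parameters vary.

\begin{theorem}\label{thm:class}
Let $\epsilon_c>0$, $\epsilon_s<0$, $\gamma\in\R$ and $0<\rho<1$. The following
are equivalent.
\begin{itemize}
\item[(a)] CALR occurs for some source.
\item[(b)] The equation $(\epsilon_s+1)n-\gamma m+1=0$ has infinitely many
integer solutions with $|m|\le n$.
\item[(c)] There are integers $j,l$ and $k\ge1$ such that
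\[
\epsilon_s=-1+\frac jk,\qquad\gamma=\frac lk,\qquad\gcd(j,l)=1,\qquad
-|l|\le j<|l| .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The cloaking pairs $(\epsilon_s,\gamma)$ thus form a countable dense subset of
$\{\epsilon_s<0,\ |\epsilon_s+1|\le|\gamma|\}$, independent of the core. None has
$\gamma=0$, in agreement with \cite{Ack14}. The shell $\epsilon_s=-1-1/k$ of
\cite{LLL}, with $k$ fixed, cloaks when $\gamma=\pm1/k$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{(b)$\Leftrightarrow$(c).} Two distinct solutions are linearly independent,
so (b) forces $(\epsilon_s+1,\gamma)=(j,l)/k$ with integers $j,l,k$. Take
$k\ge1$ minimal. The equation becomes $lm=jn+k$. If it has a solution, then
$\gcd(j,l)$ divides $k$, and so equals $1$. Also $l\ne0$, since otherwise $n$
would be determined. Conversely, for coprime $j$ and $l\ne0$ the equation is
solvable for all $n$ in a residue class modulo $|l|$. Finally, $|jn+k|\le|l|n$
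holds for large $n$ if $-|l|\le j<|l|$, and fails for large $n$ otherwise.

\smallskip
\emph{(b)$\Rightarrow$(a).} As just seen, the degrees of the solutions contain an
infinite arithmetic progression. Fix $1<q<r_*$. Put $\beta_n^m=q^{-n}$ for the
solutions $(n,m)$, and $\beta_n^m=0$ otherwise. These are the coefficients of a
smooth density of mean zero on any sphere with radius in $(1,q)$.

For these modes $L_e=i\eta n$, so \eqref{eq:trans} gives
$|\beta|^2\lesssim(\eta^2+\tau)(|b|^2+\tau|c|^2)$. Choose a solution with
$\rho^n\approx\eta$. Then \eqref{eq:Enm} yields
$E_\eta\gtrsim(q^2\rho)^{-n}\to\infty$. Next, $\ell_e=0$ and \eqref{eq:sum} give
\[
|W|\ge|W_0|=\tau|\sigma_0|\big((1+\epsilon_c)n+1\big)\gtrsim n^2\tau .
\]
By \eqref{eq:bc}, $|d|\lesssim\rho^{-2n}|\beta|$. So $u_\eta$ is bounded on
$|x|\ge\rho^{-2}$, and CALR occurs.

\smallskip
\emph{(a)$\Rightarrow$(b).} Assume \eqref{eq:calr}, with $a$ so large that $B_a$
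contains $\overline{B_1}$ and the support of $f$. Fix $q>1$ with
$|\beta|\lesssim q^{-n}$, and put $\Lambda=\log(1/\eta)$.

\emph{Step 1: some mode of degree comparable to $\Lambda$ is resonant.}
Parseval's identity on $|x|=a$ gives $\sum a^{-2n}|d|^2=o(E_\eta)$. Since
$|L_e|\lesssim n\lesssim|\sigma|$, the second equation in \eqref{eq:trans} gives
$\tau|c|+|b|\lesssim|d|+|\beta|$. Hence
\[
E_n^m\lesssim\eta\,n\,\rho^{-2n}\big(|d|^2+|\beta|^2\big).
\]
Also, \eqref{eq:Enm} gives $\eta n|v|^2\lesssim E_n^m\lesssim n|\beta||v|$, so
$E_n^m\lesssim n|\beta|^2/\eta$.

Fix $\kappa\in(0,1)$ with $2\kappa\log(a/\rho)<1$ and $\kappa<\log q$. By the
first bound, the modes with $n\le\kappa\Lambda$ contribute $o(E_\eta)$. By the
second, those with $n\ge\Lambda/\kappa$ contribute $O(1)$. There are
$O(\Lambda^2)$ other modes. So for every small $\eta$ some mode with
$\kappa\Lambda<n<\Lambda/\kappa$ has $E_n^m\gtrsim n^{-2}$. Inserting
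$v=N\beta(L_i+\tau(\sigma-L_i))/W$ in $E_n^m\lesssim n|\beta||v|$, we see that
this mode satisfies
\begin{equation}\label{eq:active}
|W|\lesssim n^5q^{-2n}\big(|L_i|+\tau\big).
\end{equation}

\emph{Step 2: two types of resonant modes.} We claim that, for some fixed
$\kappa'>0$ and all small $\eta$, the mode of Step~1 satisfies one of
\begin{equation}\label{eq:types}
|\ell_e|\le e^{-\kappa'n}\quad\text{(outer type)},\qquad
\tau\lesssim|\ell_i|\lesssim n^2\tau\quad\text{(inner type)}.
\end{equation}
By \eqref{eq:L}, $|L_eL_i|\lesssim|W|+n^2\tau$. If $|L_i|\ge\rho^n$, then
\eqref{eq:active} gives $|\ell_e|\le|L_e|\lesssim n^5(q^{-2n}+\rho^n)$, and the
mode is outer.

Suppose that $|L_i|<\rho^n$. By \eqref{eq:sum}, $\ell_e+\ell_i$ is an affine
function of $n$ alone. If it vanishes identically, the mode is again outer.
Otherwise $|L_e|\ge|\ell_e|\gtrsim1$ for large $n$, and \eqref{eq:active} gives
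$|\ell_i|\le|L_i|\lesssim n^2\tau$. Using \eqref{eq:active} once more, we get
$|W_0|\le|W|=o(\tau)$. Since $\ell_i$ is small, both $|\sigma_0-\ell_i|$ and, by
\eqref{eq:sum}, $|\sigma_0-\ell_e|$ are $\gtrsim n$. Thus
$|\ell_e\ell_i|\gtrsim n^2\tau$. As $|\ell_e|\lesssim n$, the mode is inner.

\emph{Step 3: the outer modes lie on a line.} Apply Step~1 with
$\Lambda=(2/\kappa^2)^j$ for all large $j$. We obtain lattice points
$P_j=(n_j,m_j)$ with $2n_j\le n_{j+1}\lesssim n_j$, each outer or inner.

We use the simplest case of the determinant method \cite{BP}. Let $\ell$ be an
affine function on $\R^2$ with $\ell(0)\ne0$. Suppose that three lattice points
$(n',m')$ have size $O(n)$ and that $\ell$ is exponentially small in $n$ at each.
The integer determinant with rows $(n',m',1)$ equals $\ell(0)^{-1}$ times the one
with rows $(n',m',\ell(n',m'))$. It therefore vanishes for large $n$, and the
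points are collinear. This applies to $\ell_e$ and $\ell_i$, whose constant terms
are $1$ and $\epsilon_s$.

Suppose that three out of five consecutive $P_j$ are inner, say $P,P',P''$ with
large degrees $n<n'<n''$. They are collinear, and $P=P'+t(P''-P')$ with $|t|\le1$
because $n''\ge2n'$. Since $n'\ge2n$, we obtain
\[
\rho^{2n}\lesssim|\ell_i(P)|\le2|\ell_i(P')|+|\ell_i(P'')|\lesssim n^2\rho^{4n},
\]
which is impossible. So eventually any five consecutive $P_j$ include three outer
points. Any three successive outer points then have comparable degrees and are
collinear. Hence all but finitely many outer points lie on one line. On this line
$\ell_e$ is an affine function of $n$ which tends to $0$ along a sequence
$n\to\infty$. It therefore vanishes on the line, which proves (b).
\end{proof}

\section{CALR with a uniaxial shell and a core of revolution}\label{sec:3}

Let $\Omega=B_1$ and $S=\partial B_1$. For $\alpha\ge1$ we now take
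\begin{equation}\label{eq:A}
\beps_s=-A,\qquad
A=\begin{pmatrix}\alpha&i(\alpha-1)&0\\-i(\alpha-1)&\alpha&0\\0&0&2\end{pmatrix}.
\end{equation}
The eigenvalues of $A$ are $1$, $2$ and $2\alpha-1$. For $\alpha=1$ the shell is
the reciprocal crystal $\operatorname{diag}(-1,-1,-2)$. For $\alpha=3$ it is a
cold magnetized plasma at frequency $\omega$, with plasma frequency
$\omega_p=\sqrt3\,\omega$ and cyclotron frequency $\omega_c=\omega/2$. Indeed,
the eigenvalues $1-\omega_p^2/(\omega(\omega\pm\omega_c))$ and
$1-\omega_p^2/\omega^2$ of the plasma tensor are then $-1$, $-5$ and $-2$.

The core $\Sigma$ is any Lipschitz domain invariant under rotations about the
$x_3$-axis, and it is an uncharged perfect conductor. That is, \eqref{eq:main}
holds weakly, with the solution and the test functions constant on $\Sigma$. Put
\[
\rho=\sup_{x\in\Sigma}|x'|,\qquad
\mathcal T=\{x:\ |x|>1,\ \rho|x|^2<|x'|\}.
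\]
The set $\mathcal T$ is the part of a solid horn torus that lies outside the
device.

We first consider the ball with no core and no loss. In this section
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(S)$, except when $f$ is
paired with a test function. For $\phi\in H^{1/2}(S)$, let $U_\phi$ equal $\phi$
on $S$, solve $\nabla\cdot A\nabla U=0$ in $B_1$, and be harmonic and decaying
outside. Define
\[
P_0\phi=x\cdot A\nabla U_\phi\big|_-+\partial_rU_\phi\big|_+ ,
\]
where $-$ and $+$ denote traces from inside and outside. The kernel of $P_0$
consists of the traces of perfect plasmon waves.

\begin{prop}\label{prop:modes}
Let $w=1-2/\alpha$ and $k=n-|m|$, and let $t_1,\dots,t_k$ be the zeros of
$C_k^{|m|+1/2}$. Then $P_0Y_n^m=\mu_n^mY_n^m$, where
\begin{equation}\label{eq:mu}
\mu_n^m=(\alpha-1)(|m|-m)-1+\sum_{j=1}^k\frac{1+wt_j^2}{1-wt_j^2}
\ \ge\ (\alpha-1)(|m|-m)-1+\frac k3 .
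\end{equation}
If $m\ne0$ and $k\ge2$, then $\mu_n^m\ge1/3$.
\end{prop}

\begin{proof}
Let $\varsigma\in\{0,1\}$ have the parity of $k$, let $\pm$ be the sign of $m$,
and put
\[
U=(x_1\pm ix_2)^{|m|}x_3^\varsigma\prod_{t_j>0}\Phi_j,\qquad
\Phi_j=(1-t_j^2)x_3^2-(1-w)t_j^2|x'|^2-wt_j^2(1-t_j^2).
\]
The equation $\nabla\cdot A\nabla U=0$ reads
$(\partial_1^2+\partial_2^2+(1-w)\partial_3^2)U=0$. For $0<w<1$, introduce prolate
spheroidal coordinates by
\[
x_3=\sqrt w\,\xi t,\qquad |x'|^2=\frac w{1-w}(\xi^2-1)(1-t^2).
\]
Then $\Phi_j=w(\xi^2-t_j^2)(t^2-t_j^2)$. So $U$ is a multiple of the spheroidal
harmonic $P_n^{|m|}(\xi)P_n^{|m|}(t)e^{im\varphi}$ and solves the equation. This
is a polynomial identity in $w$, so it holds for all $w$.

On $S$ we have
\[
\Phi_j=(1-wt_j^2)(x_3^2-t_j^2),\qquad
(\alpha\,x'\cdot\nabla_{x'}+2x_3\partial_3)\Phi_j=4(x_3^2-t_j^2).
\]
Thus $U|_S$ is a nonzero multiple of $Y_n^m$, and on $S$
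\[
x\cdot A\nabla U=\Big(\alpha|m|-(\alpha-1)m+\sum_{j=1}^k\frac2{1-wt_j^2}\Big)U .
\]
Subtracting $n+1=|m|+k+1$ gives the formula for $\mu_n^m$.

The two leading coefficients of the Gegenbauer polynomial give
$\sum t_j^2=k(k-1)/(2n-1)$. Since $w\ge-1$, Jensen's inequality yields, for
$k\ge1$,
\[
\sum_{j}\frac{1+wt_j^2}{1-wt_j^2}\ge\sum_j\frac{1-t_j^2}{1+t_j^2}
\ge k\,\frac{2n-k}{2n+k-2}\ge\frac k3 .
\]
The third expression is at least $4/3$ when $n>k\ge2$.
\end{proof}

Let $\mathcal M=\Z\setminus\{0\}$ if $\alpha=1$, and $\mathcal M=\{1,2,\dots\}$ if
$\alpha>1$. By sector $m$ we mean the functions with azimuthal dependence
$e^{im\varphi}$. For $m\in\mathcal M$, the eigenvalues of $P_0$ in sector $m$ are
$-1$, $0$ and numbers at least $1/3$. The kernel in this sector is spanned by
$\psi_m=Y_{|m|+1}^m$, and in $B_1$
\begin{equation}\label{eq:psi}
U_{\psi_m}=\nu_m\,x_3(x_1\pm ix_2)^{|m|},\qquad |\nu_m|\approx|m|^{3/4}.
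\end{equation}
On the sum of the other sectors, the eigenvalues tend to $+\infty$ by
\eqref{eq:mu}. Hence all nonzero eigenvalues of $P_0$ have modulus at least some
$\mu_0=\mu_0(\alpha)>0$.

\begin{theorem}\label{thm:uni}
For each $\alpha\ge1$ there is $r_0>0$ such that the following holds for every
core $\Sigma\subset B_{r_0}$ as above.
\begin{itemize}
\item[(i)] For every source and every $a>\rho^{-2}$, the function $u_\eta-F$ is
bounded on $|x|\ge a$, uniformly in $\eta$.
\item[(ii)] If $f$ is supported outside $\overline{\mathcal T}$, then
$E_\eta\to0$.
\item[(iii)] Let $f=p\cdot\nabla\delta_z$ with $p\in\R^3\setminus\{0\}$,
$z\in\mathcal T$ and $z_3\ne0$. Then CALR occurs, and
\[
E_\eta=\eta^{-\theta+o(1)},\qquad
\theta=1-\frac{\log(|z'|/|z|^2)}{\log\rho}\in(0,1).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the effect of the core.} Let $X$ be the space of functions in
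$\dot H^1(\R^3)$ that are constant on $\Sigma$. Put
\[
\mathcal E(u,v)=\int_{B_1}A\nabla u\cdot\nabla\bar v,\qquad
(u,v)_D=\int_D\nabla u\cdot\nabla\bar v,
\]
and write $\mathcal E(u)=\mathcal E(u,u)$ and $\|u\|_D^2=(u,u)_D$. Let
$V_\phi\in X$ equal $U_\phi$ outside $B_1$ and minimize $\mathcal E$ subject to
this. Define a nonnegative operator $T$ by
\[
\langle T\phi,\phi\rangle=\mathcal E(V_\phi)-\mathcal E(U_\phi)
=\mathcal E(V_\phi-U_\phi).
\]
Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $\Sigma$. For any constant $c$, the
function $U_\phi-\chi(U_\phi-c)$ competes with $V_\phi$. Therefore
\begin{equation}\label{eq:T}
\int_\Sigma|\nabla U_\phi|^2\le\langle T\phi,\phi\rangle
\le\mathcal E\big(\chi(U_\phi-c)\big).
\end{equation}
Take $c=U_\phi(0)$ and a standard cutoff $\chi$ supported in $B_{2r_0}$, with
$r_0\le1/4$. Since $\sup_{B_{1/2}}|\nabla U_\phi|\le C(\alpha)\|\phi\|$, we get
$\|T\|\le C(\alpha)r_0^3$ on $L^2(S)$. We fix $r_0$ so that $\|T\|\le\mu_0/3$.

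Next take $c=0$ and $\chi$ supported in an arbitrarily small neighborhood of
$\overline\Sigma$. Then \eqref{eq:psi} and \eqref{eq:T} give
\begin{equation}\label{eq:Tm}
\langle T\psi_m,\psi_m\rangle=\rho^{2|m|+o(|m|)}\qquad(m\in\mathcal M).
\end{equation}

The operator $P=P_0+T$ is self-adjoint and preserves sectors. Consider the
Hermitian form
$\mathfrak a(u,v)=\int_{|x|>1}\nabla u\cdot\nabla\bar v-\mathcal E(u,v)$. By the
definition of $V_\phi$,
\begin{equation}\label{eq:aP}
\mathfrak a(V_\phi,v)=-\langle P\phi,v\rangle\qquad(v\in X).
\end{equation}
By \eqref{eq:mu}, $n\le|m|+3(|\mu_n^m|+1)$. So for $\phi$ in sector $m$,
\begin{equation}\label{eq:reg}
\|V_\phi\|_D\lesssim\|\phi\|_{H^{1/2}(S)}
\lesssim(1+|m|)\big(\|P\phi\|+\|\phi\|\big).
\end{equation}

\emph{Step 2: reduction to the kernel of $P_0$.} Let $\Pi$ be the orthogonal
projection onto $\ker P_0$. The compression of $P$ to $(\ker P_0)^\perp$ is
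invertible. Let $\mathcal R$ be its inverse, extended by $0$ on $\ker P_0$. Then
$\|\mathcal R\|\le3/(2\mu_0)$, so $\|T\|\|\mathcal R\|\le1/2$. For
$\psi\in\ker P_0$ put $\tilde\psi=\psi-\mathcal RT\psi$. Then
\begin{equation}\label{eq:schur}
P\tilde\psi=\Pi(T-T\mathcal RT)\psi,\qquad
\tfrac12T\le T-T\mathcal RT\le\tfrac32T .
\end{equation}
Also, $h-P\mathcal Rh\in\ker P_0$ for every $h\in L^2(S)$.

Constants are not in $\ker P_0$. By \eqref{eq:T} and analyticity of $U_\psi$, we
thus have $\langle T\psi,\psi\rangle>0$ for $0\ne\psi\in\ker P_0$. In the sum of
the sectors $m\notin\mathcal M$, the kernel of $P_0$ is finite-dimensional. So by
\eqref{eq:schur}, $P$ has a bounded inverse there.

For $m\in\mathcal M$, \eqref{eq:Tm} and \eqref{eq:schur} give
\begin{equation}\label{eq:lambda}
P\tilde\psi_m=\lambda_m\psi_m,\qquad 0<\lambda_m=\rho^{2|m|+o(|m|)},\qquad
\|\tilde\psi_m-\psi_m\|\lesssim\lambda_m^{1/2}.
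\end{equation}
For $h$ in sector $m$, pairing $h-P\mathcal Rh$ with $\tilde\psi_m$ shows that
\begin{equation}\label{eq:split}
h=P\mathcal Rh+\langle h,\tilde\psi_m\rangle\psi_m .
\end{equation}

\emph{Step 3: the lossy problem.} Let $u^0$ vanish in $\overline{B_1}$ and be the
decaying solution of $\Delta u^0=f$ outside. By \eqref{eq:beta}, its exterior
normal derivative on $S$ is $\sum_mh_m$, where
\[
h_m=\sum_n(2n+1)\beta_n^mY_n^m,\qquad \|h_m\|\lesssim q^{-|m|}
\quad\text{for some }q>1 .
\]
Then $u_\eta=u^0+\sum_mu_m$ and $E_\eta=\frac\eta2\sum_m\|u_m\|_D^2$. Here $u_m$
lies in sector $m$ and solves
\begin{equation}\label{eq:weak}
\mathfrak a(u,v)+i\eta(u,v)_D=\langle h,v\rangle\qquad(v\in X)
\end{equation}
with $h=h_m$. We need two bounds for the solution $u\in X$ of \eqref{eq:weak}:
\begin{equation}\label{eq:two}
\|u\|_D\le2\|V_\phi\|_D\quad\text{if }h=P\phi,\qquad\quad
\|u\|_D\lesssim\|h\|/\eta\quad\text{in sectors }m\ne0 .
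\end{equation}
For the first, \eqref{eq:aP} shows that $u+V_\phi$ solves \eqref{eq:weak} with
right side $i\eta(V_\phi,v)_D$. Taking $v=u+V_\phi$ and imaginary parts gives
$\|u+V_\phi\|_D\le\|V_\phi\|_D$. For the second, take $v=u$ and imaginary parts.
Then use $\|u\|\lesssim\|u\|_D$, which holds because $u$ has mean zero on $S$ and
$\nabla u=0$ in $\Sigma$.

For $m\notin\mathcal M$, Step~2, \eqref{eq:reg} and \eqref{eq:two} give
\begin{equation}\label{eq:nonres}
\|u_m\|_D\lesssim(1+|m|)\|h_m\| .
\end{equation}
For $m\in\mathcal M$ put $c_m=\langle h_m,\tilde\psi_m\rangle$. We claim that
\begin{equation}\label{eq:res}
\frac{|c_m|}{|m|(\lambda_m+\eta)}\lesssim\|u_m\|_D
\lesssim|m|\Big(\|h_m\|+\frac{|c_m|}{\lambda_m+\eta}\Big).
\end{equation}
For the upper bound, split $h_m$ as in \eqref{eq:split}. Apply the first estimate
in \eqref{eq:two} to $P\mathcal Rh_m$, and both estimates to
$\psi_m=P\tilde\psi_m/\lambda_m$, using \eqref{eq:reg} each time. For the lower
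bound, take $v=V_{\tilde\psi_m}$ in \eqref{eq:weak}. This gives
\[
c_m=-\lambda_m\langle u_m,\psi_m\rangle+i\eta\,(u_m,V_{\tilde\psi_m})_D,
\]
and \eqref{eq:reg} applies again. Finally, \eqref{eq:beta}, \eqref{eq:psi} and
\eqref{eq:lambda} give
\begin{equation}\label{eq:cm}
c_m=-\bar\nu_m\big\langle f,\ y_3(y_1\mp iy_2)^{|m|}|y|^{-2|m|-3}\big\rangle
+O\big(\lambda_m^{1/2}\|h_m\|\big).
\end{equation}

\emph{Step 4: proof of (i)--(iii).} By \eqref{eq:lambda}, \eqref{eq:nonres},
\eqref{eq:res} and the decay of $\|h_m\|$, we have
$\|u_m\|_D\lesssim\rho^{-2|m|}$. The same bound holds for $\|u_m\|$. For $m=0$
this uses $\int_Su_0=\int_Sh_0$, which is \eqref{eq:weak} with
$v=\min(1,|x|^{-1})$. Outside $B_1$, the function $u_m$ is harmonic and contains
only degrees $n\ge|m|$. Summing over $m$ proves (i).

In case (ii), $|y'|/|y|^2<\kappa$ near the support of $f$ for some $\kappa<\rho$.
By \eqref{eq:cm}, $|c_m|\lesssim\kappa^{|m|}+\lambda_m^{1/2}\|h_m\|$, so
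$\sum m^2|c_m|^2/\lambda_m<\infty$. Since
$\eta/(\lambda_m+\eta)^2\le1/\lambda_m$, the bounds \eqref{eq:nonres} and
\eqref{eq:res} give $E_\eta\to0$ by dominated convergence.

In case (iii), put $\kappa=|z'|/|z|^2\in(\rho,1)$ and
$\varkappa=p\cdot z/|z|^2$. For $m>0$, the main term in \eqref{eq:cm} has modulus
$|\nu_mz_3|\,|z|^{-3}\kappa^m|a_0+ma_1|$, where
\[
a_0=\frac{p_3}{z_3}-3\varkappa,\qquad
a_1=\frac{p_1-ip_2}{z_1-iz_2}-2\varkappa .
\]
If $a_0=a_1=0$, then $p=\varkappa(2z_1,2z_2,3z_3)$ because $p$ is real. Taking the
scalar product with $z$ gives $\varkappa=0$ and so $p=0$, which is excluded. For
$m<0$ the main term has the same modulus as for $-m$. Since $\kappa>\rho$, the
error in \eqref{eq:cm} is negligible, and $|c_m|=\kappa^{|m|+o(|m|)}$.

Choose $m>0$ with $\rho^{2m}\approx\eta$. The lower bound in \eqref{eq:res} gives
\[
E_\eta\ge\eta^{-1+o(1)}\kappa^{2m}=\eta^{-\theta+o(1)} .
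\]
For the upper bound, \eqref{eq:nonres} and \eqref{eq:res} give, for every small
$\varepsilon>0$,
\[
E_\eta\lesssim\eta+\eta\sum_{m\ge1}
\frac{(\kappa e^{\varepsilon})^{2m}}
{\big(\eta+(\rho e^{-\varepsilon})^{2m}\big)^2}.
\]
As $\rho^2<\kappa<1$, the sum is controlled by geometric series on either side of
the index where $(\rho e^{-\varepsilon})^{2m}\approx\eta$. Thus
$E_\eta\lesssim\eta^{-\theta-O(\varepsilon)}$. This proves the stated rate, and
CALR follows from (i).
\end{proof}

\end{document}
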